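\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Iwasawa's formula for almost all two-step nilpotent towers]{Iwasawa's formula for almost all two-step nilpotent towers of Cayley graphs}
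\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ell$ be an odd prime and let $G$ be a torsion-free pro-$\ell$ group of dimension $d$ which is nilpotent of class two, for instance a Heisenberg group of any dimension. We prove that in almost all $G$-towers of Cayley graphs, the number $\kappa_n$ of spanning trees of the $n$-th layer satisfies $\ord_\ell(\kappa_n)=a\ell^{(d-1)n}-dn+\nu$ for $n$ large, and that $a$ obeys Kida's formula. The word ``almost'' cannot be removed, even if one asks only for the main term. For every nonabelian $G$ as above, and for every uniform group whose Lie algebra has a nonabelian solvable subalgebra, we construct unbranched towers with $\mu=0$ in which $\ord_\ell(\kappa_n)$ has order of magnitude $\ell^{dn}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\ell$ be a rational prime and let $h_n$ be the class number of the $n$-th layer of a $\Z_\ell$-extension of a number field. By a theorem of Iwasawa \cite{Iw}, there are integers $\mu,\lambda,\nu$ such that
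\[
\ord_\ell(h_n)=\mu\ell^n+\lambda n+\nu
\]
for $n$ large. For $\Z_\ell^d$-extensions, Cuoco and Monsky \cite{CM} obtained
\begin{equation}\label{CM}
\ord_\ell(h_n)=\mu\ell^{dn}+\lambda n\ell^{(d-1)n}+O(\ell^{(d-1)n}),
\end{equation}
and Greenberg asked whether the left side is eventually a polynomial in $\ell^n$ and $n$. A basic problem of noncommutative Iwasawa theory is to find what replaces \eqref{CM} when the Galois group is an $\ell$-adic Lie group $G$ of dimension $d$. Perbet \cite{Pe} showed that the $\mu$-invariant governs the growth of the $\ell^n$-torsion subgroup of the $n$-th class group, which leaves the elements of larger order uncontrolled. The groups $\Z_\ell^{d-1}\rtimes\Z_\ell$ are studied under further hypotheses in \cite{Lei,LL}.

The same problem arises for graphs, where the class number is replaced by the number of spanning trees. Consider a tower of unbranched covers of finite connected graphs
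\[
X=X_0\leftarrow X_1\leftarrow\ldots\leftarrow X_n\leftarrow\ldots
\]
with $\operatorname{Gal}(X_n/X)=G/G^{\ell^n}$, and let $\kappa_n$ count the spanning trees of $X_n$. When $G=\Z_\ell^d$, the integer $\ord_\ell(\kappa_n)$ is eventually a polynomial in $\ell^n$ and $n$. This is due to Gonet \cite{Go} and McGown--Valli\`eres \cite{MV} for $d=1$, and to DuBose--Valli\`eres \cite{DV} and Kleine--M\"uller \cite{KM1} in general; Kataoka \cite{Kat} recently extended it to branched covers. For nonabelian $G$, Kleine and M\"uller \cite{KM2} proved a main conjecture. Ray and Valli\`eres \cite{RV} established a graph theoretic Kida formula, raised the problem of growth in noncommutative towers, and determined the $\lambda$-invariants of certain $\Z_\ell$-towers lying over the layers $X_n$. These results do not determine the growth of $\ord_\ell(\kappa_n)$ itself.

From now on, $\ell$ is odd. A tuple $\alpha\in G^r$ of topological generators defines a $G$-tower over the bouquet with $r$ loops, whose layers are the Cayley graphs of the groups $G/G^{\ell^n}$. Our main result gives an exact formula for almost all of these towers.

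\begin{lthm}[Theorem \ref{main}]\label{thmA}
Let $G$ be a finitely generated torsion-free pro-$\ell$ group, nilpotent of class at most two, of dimension $d\ge2$. There are open subsets $U_r\subseteq G^r$, whose Haar measure tends to $1$ as $r\to\infty$, such that every $\alpha\in U_r$ generates $G$ and its tower satisfies
\begin{equation}\label{formula}
\ord_\ell(\kappa_n)=a\,\ell^{(d-1)n}-dn+\nu
\end{equation}
for $n$ large. Here $a>0$ and $\nu$ are rational numbers depending on $\alpha$.
\end{lthm}

No relation between $\ell$ and $d$ is assumed, and $G$ need not be uniform. The same argument gives an exact formula for the orders of the coinvariants of $\Lambda/\Lambda f$, for all $f$ in an open subset of full measure of the Iwasawa algebra $\Lambda=\Z_\ell\llbracket G\rrbracket$; see Corollary \ref{modules}. The coefficient $a$ behaves like the quantity $\lambda+1$ in \cite[Theorem A]{RV}.

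\begin{lthm}[Theorem \ref{kida}]\label{thmB}
Let $(X_n)$ be the tower attached to some $\alpha\in U_r$, and let $Y\to X$ be a Galois cover of $\ell$-power degree such that the graphs $Y\times_XX_n$ are connected. Then these graphs also satisfy a formula of the shape \eqref{formula}, and the leading coefficients are related by $a_Y=[Y:X]\,a_X$.
\end{lthm}

In view of \eqref{CM} and of Perbet's theorem, one might expect that every tower satisfies at least $\ord_\ell(\kappa_n)=\mu\ell^{dn}+o(\ell^{dn})$. This is false.

\begin{lthm}[Theorem \ref{wild}]\label{thmC}
Let $G$ be uniform or as in Theorem \ref{thmA}, and suppose that its Lie algebra has a nonabelian solvable subalgebra. For every $C>0$, there is an unbranched $G$-tower over a graph with two vertices such that $\mu=0$ and $\ord_\ell(\kappa_n)\ge C\ell^{dn}$ for $n$ large.
\end{lthm}

One always has $\log\kappa_n=O(\ell^{dn})$, so this is the fastest possible order of growth. Theorem \ref{thmC} applies to all the nonabelian groups of Theorem \ref{thmA}. It also applies to the first congruence subgroup of $\operatorname{SL}_2(\Z_\ell)$ and to its product with $\Z_\ell$, which are the groups of \cite[\S5.2]{RV}. Its starting point is Boschheidgen's observation that the difference of the two generators of the Heisenberg group is nilpotent in most representations of the congruence quotients. Kammeyer \cite{Kam} used this observation to disprove the determinant approximation conjecture, and Theorem \ref{thmC} rests on an $\ell$-adic use of the same mechanism.

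Let us describe the proof of Theorem \ref{thmA}. We first introduce an open condition on $f\in\Lambda$, called regularity, which can be certified at a finite level $j$ and which controls the determinant of $f$ at all higher levels. The main difficulty is to show that almost every $f$ is regular. No fixed level can do this (Remark \ref{nolevel}), and the usual estimate for a determinant is far too weak, since one has to bound the largest elementary divisor of a matrix whose size may be much greater than the available precision. We twist $f$ by characters with values in the Iwasawa algebra of the center. A pigeonhole argument in the style of Siegel's lemma bounds the inverse of a transcendental twist, and the maximum principle carries this bound over to most actual twists. Generic twists by scalar characters were used by Jha, Ochiai and Z\'abr\'adi \cite{JOZ} to make coinvariants finite; here we need to determine their orders.

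\begin{remark}
The twisting argument uses that commutators are central, and we do not know whether Theorem \ref{thmA} holds for open subgroups of $\operatorname{SL}_2(\Z_\ell)$. Theorem \ref{thmC} says nothing about groups such as the norm one units of a quaternion division algebra over $\Q_\ell$. Statistical questions for $\Z_\ell$-towers were first considered in \cite{DLRV}.
\end{remark}

\emph{Organization:} In \S\ref{prelim}, we set up notation for towers and for groups of class two, and we construct the lattices used throughout. Regular elements are the subject of \S\ref{regular}. In \S\ref{generic}, we show that almost every element is regular, deduce Theorems \ref{thmA} and \ref{thmB}, and give examples. Theorem \ref{thmC} is proved in \S\ref{exceptional}.

\section{Preliminaries}\label{prelim}

\subsection{Towers of Cayley graphs}\label{towers}
Graphs are finite and may have loops and parallel edges; see \cite[\S2]{RV} for covers and voltage assignments. For an element $g$ of a group, put $\delta(g)=2-g-g^{-1}$. Let $g_1,\ldots,g_r$ generate a finite group $P$. The Laplacian of the associated Cayley graph is multiplication by $\sum_i\delta(g_i)$ on $\Q[P]$. By the matrix-tree theorem, the number $\kappa$ of spanning trees satisfies
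\begin{equation}\label{tree}
|P|\,\kappa=\prod_{\rho\ne1}\det\rho\Bigl(\sum_i\delta(g_i)\Bigr)^{\dim\rho},
\end{equation}
where $\rho$ runs over the nontrivial irreducible complex representations of $P$.

For the pro-$\ell$ groups $G$ of this paper, $G_n=G^{\ell^n}$ is an open normal subgroup of index $\ell^{dn}$. Put $G^{(n)}=G/G_n$, and define the $G$-module $N_n$ by
\[
\Q_\ell[G^{(n)}]\simeq\Q_\ell[G^{(n-1)}]\oplus N_n.
\]
For $\alpha=(g_1,\ldots,g_r)\in G^r$, put $\Delta_\alpha=\sum_i\delta(g_i)\in\Lambda=\Z_\ell\llbracket G\rrbracket$. If $\alpha$ generates $G$ topologically, then \eqref{tree} gives
\begin{equation}\label{ratio}
\ord_\ell(\kappa_n)-\ord_\ell(\kappa_{n-1})=\ord_\ell\det(\Delta_\alpha\mid N_n)-d.
\end{equation}
Let $f\mapsto f^*$ be the involution of $\Lambda$ extending $g\mapsto g^{-1}$, and let $\Lambda^+$ be the compact additive group of all $f=f^*$ of augmentation zero. Thus $\Delta_\alpha\in\Lambda^+$. All Haar measures have total mass one.

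\subsection{Groups of class two}\label{classtwo}
Until the end of \S\ref{generic}, $G$ is as in Theorem \ref{thmA} and $Z$ is its center. Taking commutators with a finite set of generators embeds $G/Z$ in a power of $Z$. Hence $Z$ and $G/Z$ are both free $\Z_\ell$-modules of finite rank. Choose $x_1,\ldots,x_t$ lifting a basis of $G/Z$, and a basis $x_{t+1},\ldots,x_d$ of $Z$. Every $g\in G$ is uniquely of the form $x_1^{e_1}\cdots x_d^{e_d}$ with $e(g)=(e_1,\ldots,e_d)\in\Z_\ell^d$, and
\[
e(gh)=e(g)+e(h)+\beta(e(g),e(h)).
\]
Here $\beta$ is $\Z_\ell$-bilinear, involves only the first $t$ coordinates of its arguments, and takes values in the span of the last $d-t$ coordinates. Since $\ell$ is odd, it follows that $G_n=\{g:e(g)\equiv0\bmod\ell^n\}$.

For $j\ge1$, put
\[
H_j=G_jZ,\qquad c_j=\ell^{2j-1},\qquad R_j=\F_\ell[T]/(T^{c_j}).
\]
The subgroup $H_j$ is normal of index $\ell^{tj}$. For $\xi\in\Z_\ell^d$, write $\xi(g)=\sum_p\xi_pe_p(g)$. Then
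\begin{equation}\label{additive}
\xi(gh)\equiv\xi(g)+\xi(h)\pmod{\ell^{2j}}\qquad(g,h\in H_j).
\end{equation}
Commutators are bilinear, so for $n\ge2j$,
\begin{equation}\label{central}
x_p^{\ell^{n-j}}\text{ is central in }H_j/G_n.
\end{equation}

\subsection{Almost commutative orders}
Let $\zeta$ be a primitive $\ell^n$-th root of unity. Put $K_n=\Q_\ell(\zeta)$, $\oo_n=\Z_\ell[\zeta]$ and $\pi=\zeta-1$, and normalize the valuation $v$ by $v(\pi)=1$. The value of $n$ will be clear from the context. We have $v(\ell)=(\ell-1)\ell^{n-1}$, and for $0\le k\le n$,
\begin{equation}\label{roots}
\omega^{\ell^{n-k}}=1\quad\Longrightarrow\quad v(\omega-1)\ge\ell^k.
\end{equation}
If $n\ge2j$, we identify $\oo_n/\pi^{c_j}$ with $R_j$ by $\pi\mapsto T$. Finally, put $\chi_\xi(g)=\zeta^{\xi(g)}$.

\begin{lemma}\label{order}
Let $i\ge1$ and $n\ge2i$. Let $W$ be a finite dimensional $K_n$-representation of $H_i/G_n$ on which $Z$ acts by scalars, and on which $x_p^{\ell^{n-i}}$ acts by $\chi_\xi(x_p^{\ell^{n-i}})$ for $1\le p\le t$. Define operators $u_p$ on $W$ by
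\[
x_p^{\ell^i}=\chi_\xi(x_p^{\ell^i})\,(1+\pi^{c_i}u_p).
\]
Then the $\oo_n$-algebra $\cO$ generated by $u_1,\ldots,u_t$ is a finitely generated $\oo_n$-module, and $\cO/\pi\cO$ is commutative.
\end{lemma}

\begin{proof}
Put $y_p=1+\pi^{c_i}u_p$. By hypothesis $y_p^{\ell^{n-2i}}=1$, so \eqref{roots} shows that $u_p$ is integral over $\oo_n$. Next, $y_py_{p'}=qy_{p'}y_p$, where $q$ is the scalar by which $[x_p,x_{p'}]^{\ell^{2i}}$ acts. Thus $v(q-1)\ge\ell^{2i}>2c_i$, and
\[
u_pu_{p'}-u_{p'}u_p=\frac{q-1}{\pi^{2c_i}}\,(1+\pi^{c_i}u_{p'})(1+\pi^{c_i}u_p)\in\pi\cO.
\]
This proves the second assertion. It also expresses $u_pu_{p'}$ as $qu_{p'}u_p$ plus an $\oo_n$-linear combination of $1,u_p,u_{p'}$. Therefore the ordered monomials $u_1^{k_1}\cdots u_t^{k_t}$ span $\cO$, and by integrality finitely many of them suffice.
\end{proof}

\section{Regular elements}\label{regular}
Let $\Xi=\Z_\ell^d\smallsetminus\ell\Z_\ell^d$. By \eqref{additive}, the map $\bar\chi_\xi(g)=(1+T)^{\xi(g)}$ is a character $H_j\to R_j^\times$. Put
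\[
V_j(\xi)=\Ind_{H_j}^G\bar\chi_\xi.
\]
This is a free $R_j$-module of rank $\ell^{tj}$. It depends only on $\xi$ modulo $\ell^{2j}$, and $\Lambda$ acts on it through $\F_\ell[G^{(2j)}]$.

\begin{definition}
An element $f\in\Lambda$ is \emph{$j$-regular at $\xi$} if $T^{c_j-1}$ annihilates $V_j(\xi)/fV_j(\xi)$. In this case, we put
\[
\lambda(f,\xi)=\ell^{-tj}\dim_{\F_\ell}V_j(\xi)/fV_j(\xi).
\]
We call $f$ \emph{regular} if for every $\xi\in\Xi$ it is $j$-regular at $\xi$ for some $j$.
\end{definition}

Suppose that $f$ is regular. By compactness of $\Xi$, there is an integer $J$ such that one can take $2j\le J$ for every $\xi$. Any element with the same image as $f$ in $\F_\ell[G^{(J)}]$ is then regular too. Thus the regular elements form an open subset of $\Lambda$.

\begin{proposition}\label{propagate}
Let $f$ be regular and let $J$ be as above. Then $\lambda(f,\xi)$ is independent of the choice of $j$ and is locally constant in $\xi$. Put
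\begin{equation}\label{adef}
a(f)=\frac{\ell^d}{(\ell-1)(\ell^{d-1}-1)}\int_\Xi\lambda(f,\xi)\,d\xi,
\end{equation}
where $d\xi$ is the Haar measure of $\Z_\ell^d$. The following hold for every $n\ge2J$.
\begin{enumerate}
\item There is a $G$-stable $\oo_n$-lattice $M_n$ in $N_n\otimes K_n$ with $\pi^{\ell^J}M_n\subseteq fM_n$.
\item $\ord_\ell\det(f\mid N_n)=a(f)\bigl(\ell^{(d-1)n}-\ell^{(d-1)(n-1)}\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The group $G_{n-J}/G_n$ is abelian, and its characters are the functions $\chi_\xi$, with $\xi$ taken modulo $\ell^J$. Such a character is nontrivial on $G_{n-1}$ exactly when $\xi\in\Xi$. Hence
\[
N_n\otimes K_n\simeq\bigoplus_{\xi\in\Xi\bmod\ell^J}N_n(\xi),\qquad N_n(\xi)=\Ind_{G_{n-J}}^G\chi_\xi.
\]
Fix $\xi$, and let $j\le J/2$ be such that $f$ is $j$-regular at $\xi$. Let $W$ be one of the eigenspaces of $Z$ in $\Ind_{G_{n-J}}^{H_j}\chi_\xi$. By \eqref{central}, Lemma \ref{order} applies to $W$ with $i=j$. Choose an $\cO$-stable lattice in $W$. On it, $x_p^{\ell^j}$ is congruent to $\chi_\xi(x_p^{\ell^j})$ modulo $\pi^{c_j}$ for $p\le t$. An element $z\in Z$ acts by $\chi_\xi(z)$ times an $\ell^{n-J}$-th root of unity, and this root of unity is congruent to $1$ modulo $\pi^{c_j}$ by \eqref{roots}. Summing over the eigenspaces, we obtain an $H_j$-stable lattice $L$ in $\Ind_{G_{n-J}}^{H_j}\chi_\xi$ such that $H_j$ acts on $L/\pi^{c_j}L$ through $\bar\chi_\xi$.

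The lattice $M=\Ind_{H_j}^GL$ in $N_n(\xi)$ therefore satisfies
\[
M/\pi^{c_j}M\simeq V_j(\xi)^{\operatorname{rank}L}.
\]
Put $C=M/fM$. Regularity gives $\pi^{c_j-1}C=\pi^{c_j}C$, so $\pi^{c_j-1}C=0$ by Nakayama's lemma. Summing over $\xi$ proves (1). Moreover $C=C/\pi^{c_j}C$, and computing its length gives
\[
v\bigl(\det(f\mid N_n(\xi))\bigr)=\lambda(f,\xi)\,\ell^{d(n-J)}.
\]
The left side does not involve $j$, and $J$ may be enlarged at will. So $\lambda(f,\xi)$ is independent of $j$, and it depends only on $\xi$ modulo $\ell^J$. Summing over $\xi$ and dividing by $v(\ell)=(\ell-1)\ell^{n-1}$ proves (2).
\end{proof}

\section{The generic Iwasawa formula}\label{generic}

\subsection{The inverse of a transcendental twist}\label{twist}
In this subsection we fix $j\ge1$ and $\xi\in\Xi$. We take $n=2j$ and write $\oo=\oo_{2j}$ and $\chi=\chi_\xi$. By \eqref{additive}, $\chi$ is a character of $H_j$. The $\oo$-lattice
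\[
V=\Ind_{H_j}^G\chi
\]
has rank $\ell^{tj}$, and $V/\pi^{c_j}V=V_j(\xi)$.

Let $\cA$ be the $\oo$-span, inside $\oo[G]\otimes_{\oo[Z]}\chi$, of the monomials $x^k=x_1^{k_1}\cdots x_t^{k_t}$ with $k\in\Z_{\ge0}^t$. It is an algebra acting on $V$, these monomials form a basis of it, and the $x_p$ commute up to roots of unity in $1+\pi\oo$. If $s=(s_1,\ldots,s_t)$ is a tuple of units in $\oo$ or in an extension of $\oo$, we write $F\mapsto F^s$ for the algebra homomorphism given by $x^k\mapsto s^kx^k$.

Put $T_p=x_p-1$. For $w\ge0$, let $\cA_w$ be the $\oo$-span of the elements $\pi^mT_1^{k_1}\cdots T_t^{k_t}$ with $3m+|k|\ge w$, where $|k|=\sum_pk_p$. The commutation rules read
\[
T_{p'}T_p=qT_pT_{p'}+(q-1)(1+T_p+T_{p'}),\qquad q\in1+\pi\oo.
\]
They show that $\cA_w\cA_{w'}\subseteq\cA_{w+w'}$, and that the associated graded ring is the commutative polynomial ring $\F_\ell[T,T_1,\ldots,T_t]$, with $\deg T=3$ and $\deg T_p=1$. The \emph{weight} of $F\ne0$ is the largest $w$ with $F\in\cA_w$. If all $s_p$ lie in $1+\pi\oo$, then $F\mapsto F^s$ induces the identity on the graded ring, and so preserves weights.

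Let $\sigma_1,\ldots,\sigma_t$ be indeterminates, and let $\oo'$ be the localization of $\oo[\sigma_1,\ldots,\sigma_t]$ at the prime $(\pi)$. It is a discrete valuation ring with uniformizer $\pi$ and residue field $\F_\ell(\sigma_1,\ldots,\sigma_t)$. Its valuation, again written $v$, sends a polynomial to the least valuation of its coefficients.

\begin{proposition}\label{gauss}
There is a constant $C_t$, depending only on $t$, with the following property. Let $1\le i\le j$, and put $B=\ell^i$, $b=\ell^{i-1}$ and $s_p=1+\pi^b\sigma_p$. If $F\in\cA$ has weight at most $B$, then
\[
\pi^E(V\otimes\oo')\subseteq F^s(V\otimes\oo'),\qquad E=C_tB^{2t+2}+tB\ell^j.
\]
\end{proposition}

We will apply this with $B=O(j)$, in which case $E$ is much smaller than $c_j$.

\begin{proof}
Put $c=c_i=bB$, and
\[
D=\bigl((6t+6)B^2\bigr)^t,\qquad E_0=(t+1)B^2D,\qquad w=6E_0.
\]
We take $C_t=(t+1)(6t+6)^t$, so that $E_0=C_tB^{2t+2}$.

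\emph{Step 1: a multiple of $F$ which is nearly a polynomial in the $x_p^B$.} The graded ring is a domain, and it has at most $w^t$ monomials in each degree less than $w$. Since the leading form of $F$ has degree at most $B$, it follows that
\[
|\cA/(F\cA+\cA_w)|\le\ell^{Bw^t}.
\]
Consider the sums $\sum_kh_kx^{Bk}$, where $0\le k_p<D$ for all $p$ and each $h_k$ runs over a set of representatives for $\oo/\pi^{B^2D}$. There are $\ell^{B^2D^{t+1}}$ such sums, while $w^t=D^{t+1}$. So two of them are congruent modulo $F\cA+\cA_w$. Their difference $h=\sum_kh_kx^{Bk}$ satisfies
\begin{equation}\label{siegel}
FF'=h+F''\quad\text{with }F'\in\cA,\ F''\in\cA_w,\qquad\min_kv(h_k)<B^2D.
\end{equation}

\emph{Step 2: a change of lattice.} Let $W=\Ind_{H_j}^{H_i}\chi\subseteq V$, and let $e_0$ be its standard generator. By \eqref{central}, Lemma \ref{order} applies to $W\otimes K_{2j}$. Put $W^+=\cO e_0$. This is an $H_i$-stable lattice containing $W$. With $M=\ell^{j-i}$, we have $(1+\pi^cu_p)^Me_0=e_0$. So $e_0$ is annihilated by
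\[
\prod_{\omega^M=1}\Bigl(u_p-\frac{\omega-1}{\pi^c}\Bigr),
\]
which by \eqref{roots} is a monic polynomial in $u_p$ with coefficients in $\oo$. As $\cO/\pi\cO$ is commutative, the vectors $u_1^{k_1}\cdots u_t^{k_t}e_0$ with all $k_p<M$ span $W^+/\pi W^+$. Hence they span $W^+$. Now $u_pW\subseteq\pi^{-c}W$ and $cM\le B\ell^j$. Therefore the $G$-stable lattice $V^+=\bigoplus_{g\in G/H_i}gW^+$ satisfies
\begin{equation}\label{distance}
\pi^{tB\ell^j}V^+\subseteq V\subseteq V^+.
\end{equation}

\emph{Step 3: the action of $h^s$.} We now work on $V^+\otimes\oo'$. Fix $g$, and identify $gW^+$ with $W^+$. Conjugation by $g$ multiplies $x_p^B$ by the $B$-th power of a central element. Thus $x_p^B$ acts on $gW^+$ as $\theta_p(1+\pi^cu_p)$, where $\theta_p$ is a power of $\zeta^B$. In particular $v(\theta_p-1)\ge B$. Since $v(\ell)>c$, we have $s_p^B\equiv1+\pi^c\sigma_p^B\pmod{\pi^{c+1}}$. So on this summand
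\begin{equation}\label{shift}
(s_px_p)^B=\theta_p(1+\pi^cu'_p),\qquad u'_p\equiv\sigma_p^B+u_p\pmod\pi.
\end{equation}
Consider the polynomial
\[
h_g(U_1,\ldots,U_t)=\sum_kh_k\prod_p\bigl(\theta_p(1+\pi^cU_p)\bigr)^{k_p}\in\oo[U_1,\ldots,U_t].
\]
Then $h^s$ acts on $gW^+\otimes\oo'$ as $h_g(u'_1,\ldots,u'_t)$, where each monomial is written in increasing order of indices. An invertible affine substitution over $\oo$ preserves the least valuation of the coefficients of a polynomial. Multiplying the variables by $\pi^c$ raises it by at most $c$ times the total degree. Hence $h_g=\pi^eh'_g$, where $e\le B^2D+ctD\le E_0$ and $h'_g$ has a nonzero reduction $\bar h'_g\in\F_\ell[U_1,\ldots,U_t]$.

The $u_p$ act on $W^+/\pi W^+$ by commuting matrices over $\F_\ell$. By \eqref{shift}, the eigenvalues of $h'_g(u'_1,\ldots,u'_t)$ modulo $\pi$ therefore have the form
\[
\bar h'_g(\sigma_1^B+\epsilon_1,\ldots,\sigma_t^B+\epsilon_t),\qquad\epsilon_p\in\overline{\F}_\ell.
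\]
They are nonzero because the $\sigma_p$ are algebraically independent. This holds for every $g$, so $h^s$ is invertible over the fraction field of $\oo'$, and $\pi^{E_0}(h^s)^{-1}$ preserves $V^+\otimes\oo'$.

\emph{Step 4: conclusion.} We have $(s_px_p-1)^B\equiv(s_px_p)^B-1\pmod\ell$. By \eqref{shift}, this operator is divisible by $\pi^B$ on $V^+\otimes\oo'$. So the twist of $\pi^mT_1^{k_1}\cdots T_t^{k_t}$ has valuation at least $m+|k|-tB$, and $(F'')^s$ has valuation at least $w/3-tB>E_0$. By \eqref{siegel} and Step 3, the operator $F^s(F')^s$ is $h^s$ times an automorphism of $V^+\otimes\oo'$. Consequently
\[
\pi^{E_0}(V^+\otimes\oo')\subseteq F^s(V^+\otimes\oo'),
\]
and the proposition follows from \eqref{distance}.
\end{proof}

We now pass from transcendental twists to twists with values in $\oo$.

\begin{proposition}\label{most}
Keep the notation $B,b,E$ of Proposition \ref{gauss}. Let $F\in\cA$ have weight at most $B$ and degree at most $\ell^{2j}$ in each $x_p$. Let $S\subseteq1+\pi\oo$ be a nonempty finite set whose elements are pairwise incongruent modulo $\pi^b$. Then the proportion of $s\in S^t$ for which $\pi^EV\not\subseteq F^sV$ is at most $t\ell^{(t+2)j}/|S|$.
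\end{proposition}

\begin{proof}
The polynomial $P(s)=\det(F^s\mid V)$ has degree at most $\ell^{(t+2)j}$ in each variable. For $s\in S^t$, put $\tilde s_p=s_p(1+\pi^b\sigma_p)$ and
\[
v_p(s)=v\bigl(P(s_1,\ldots,s_p,\tilde s_{p+1},\ldots,\tilde s_t)\bigr)\qquad(0\le p\le t).
\]
Fix $p\ge1$ and all the coordinates of $s$ other than $s_p$. Consider
\[
Q(U)=P(s_1,\ldots,s_{p-1},U,\tilde s_{p+1},\ldots,\tilde s_t).
\]
If $Q=0$, then $v_{p-1}(s)=v_p(s)=\infty$. Otherwise, factor $Q$ over an algebraic closure of the fraction field of $\oo'$, to which we extend $v$. We see that $v_{p-1}(s)=v_p(s)$ unless some root $\rho$ of $Q$ satisfies $v(s_p-\rho)\ge b$. Each root accounts for at most one $s_p\in S$. Therefore $v(P(s))=v(P(\tilde s))$ outside a proportion at most $t\ell^{(t+2)j}/|S|$ of $S^t$.

Take $s$ for which this equality holds. Since $F^s$ has the same weight as $F$, Proposition \ref{gauss} applies to it. Thus $P(\tilde s)\ne0$, and the entries of the adjugate matrix of $F^{\tilde s}$ have valuation at least $v(P(\tilde s))-E$. These entries are polynomials in $\sigma_1,\ldots,\sigma_t$, so the bound persists when we set all $\sigma_p=0$. By Cramer's rule, $\pi^E(F^s)^{-1}$ preserves $V$.
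\end{proof}

\subsection{Almost every element is regular}

\begin{theorem}\label{fullmeasure}
Let $\cE$ be either $\Lambda$ or $\Lambda^+$. The regular elements of $\cE$ form an open subset of Haar measure one.
\end{theorem}

\begin{proof}
Openness was noted in \S\ref{regular}. For $0\le w\le\infty$, let $\Xi_w$ be the set of $\xi\in\Xi$ with $\min_{p>t}\ord_\ell(\xi_p)=w$. These sets form a countable partition of $\Xi$. So it suffices to fix $w$ and to show that almost every $f\in\cE$ has the following property: for each $\xi\in\Xi_w$, it is $j$-regular at $\xi$ for some $j$.

\emph{The case $w=\infty$.} Here $g\mapsto(1+T)^{\xi(g)}$ is a character of $G/Z$, and it extends to a homomorphism $\bar\chi_\xi:\Lambda\to\F_\ell\llbracket T\rrbracket$. The action of $G$ on $V_j(\xi)$ is commutative, and $g^{\ell^j}$ acts by $\bar\chi_\xi(g)^{\ell^j}$. As we are in characteristic $\ell$, the element $f^{\ell^j}$ acts by $\bar\chi_\xi(f)^{\ell^j}$. Hence if $\bar\chi_\xi(f)\ne0$, then $f$ is $j$-regular at $\xi$ for $j$ large.

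Choose $p$ such that $\xi_p$ is a unit. The positive powers of $\delta(x_p)$ lie in $\cE$, and their images under $\bar\chi_\xi$ have $T$-adic orders $2,4,6,\ldots$. So the $f\in\cE$ with $\bar\chi_\xi(f)\equiv0\pmod{T^{\ell^k}}$ form a subgroup of measure at most $\ell^{-(\ell^k-1)/2}$. This subgroup depends only on $\xi$ modulo $\ell^k$. Thus the $f$ for which $\bar\chi_\xi(f)=0$ for some $\xi\in\Xi_\infty$ lie in a set of measure at most $\ell^{dk-(\ell^k-1)/2}$, which tends to zero with increasing $k$.

\emph{The case $w<\infty$.} Let $j$ be large and put $m=(3d+3)j$. Let $b=\ell^{i-1}$ be the least power of $\ell$ exceeding $2m\ell^w$, and put $B=\ell^i$. Then $B=O(j)$. For $j$ large, we thus have $w<2j$, $i\le j$ and $E<c_j$, with $E$ as in Proposition \ref{gauss}. Fix $\xi\in\Xi_w$, and use the notation of \S\ref{twist}. We claim that the set $\mathcal B$ of $f\in\cE$ which are not $j$-regular at $\xi$ satisfies
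\begin{equation}\label{bad}
\operatorname{meas}(\mathcal B)\le(t+1)\,\ell^{(t+2)j-m}.
\end{equation}
There are at most $\ell^{2dj}$ classes of $\xi$ modulo $\ell^{2j}$. So \eqref{bad} implies that, outside a set of measure at most $(t+1)\ell^{-j}$, every $f$ is $j$-regular at all $\xi\in\Xi_w$. Letting $j\to\infty$ then completes the proof.

To prove \eqref{bad}, choose $z\in Z$ with $\ord_\ell\xi(z)=w$, and put $\eta=z-z^{-1}$. Then $\eta^*=-\eta$ and $v(\chi(\eta))=\ell^w$. Let $\mathcal D\subseteq\Z_\ell\llbracket Z\rrbracket$ be the set of the $\ell^m$ elements
\[
y=\sum_{k=1}^m\epsilon_k\eta^{2k-1},\qquad\epsilon_k\in\{0,\ldots,\ell-1\}.
\]
Since $b>2m\ell^w$, the values $\chi(y)$ for $y\in\mathcal D$ are pairwise incongruent modulo $\pi^b$, and so are the values $\chi(\eta y)$.

Write the image of $f\in\Lambda$ in $\Z_\ell[G^{(2j)}]$ as $\sum_kx^kf_k$, where $0\le k_p<\ell^{2j}$ and $f_k\in\Z_\ell[Z/Z^{\ell^{2j}}]$. Put
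\[
F_f=\sum_k\chi(f_k)x^k\in\cA.
\]
The constant term of $F_f$, as a polynomial in the $T_p$, is $\sum_k\chi(f_k)$. Let $\mathcal B_0$ be the set of $f\in\cE$ for which this term is divisible by $\pi^b$. The elements $\eta y$ lie in $\cE$, and the translates $\mathcal B_0+\eta y$ for $y\in\mathcal D$ are disjoint. Hence $\operatorname{meas}(\mathcal B_0)\le\ell^{-m}$. If $f\notin\mathcal B_0$, then $F_f$ has weight less than $3b\le B$.

Next, let $\mathcal U=\{(1+y)(1-y)^{-1}:y\in\mathcal D\}$. Its elements are central units $\gamma$ of augmentation one with $\gamma^*=\gamma^{-1}$. The set $S=\chi(\mathcal U)\subseteq1+\pi\oo$ consists of $\ell^m$ elements which are pairwise incongruent modulo $\pi^b$. For $\gamma\in\mathcal U^t$, the rule
\[
\phi_\gamma(g)=\gamma_1^{e_1(g)}\cdots\gamma_t^{e_t(g)}\,g
\]
defines a continuous homomorphism $G\to\Lambda^\times$, since $e_1,\ldots,e_t$ are additive. It extends to a continuous automorphism $\phi_\gamma$ of $\Lambda$, which fixes $\Z_\ell\llbracket Z\rrbracket$ and has inverse $\phi_{\gamma^{-1}}$. This automorphism commutes with $*$ and with the augmentation. So it preserves $\cE$ and its Haar measure.

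Put $s_p=\chi(\gamma_p)$. Since $s_p^{\ell^{2j}}=1$ in $R_j$, the group $\phi_\gamma(G_{2j})$ acts trivially on $V_j(\xi)$. Therefore $\phi_\gamma(f)$ acts on $V_j(\xi)=V/\pi^{c_j}V$ as $F_f^s$. As $E<c_j$, Proposition \ref{most} shows that for each $f\notin\mathcal B_0$, the proportion of $\gamma\in\mathcal U^t$ with $\phi_\gamma(f)\in\mathcal B$ is at most $t\ell^{(t+2)j-m}$. Averaging over $\gamma$, we get
\[
\operatorname{meas}(\mathcal B)=\frac1{|\mathcal U|^t}\sum_{\gamma\in\mathcal U^t}\operatorname{meas}\bigl(\phi_\gamma^{-1}\mathcal B\bigr)\le\ell^{-m}+t\ell^{(t+2)j-m},
\]
which gives \eqref{bad}.
\end{proof}

\begin{corollary}\label{modules}
There is an open subset of $\Lambda$ of measure one such that, for $f$ in this subset, the coinvariants $(\Lambda/\Lambda f)_{G_n}$ are finite for all $n$, and
\[
\ord_\ell\bigl|(\Lambda/\Lambda f)_{G_n}\bigr|=a(f)\,\ell^{(d-1)n}+\nu(f)
\]
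for $n$ large, with $\nu(f)\in\Q$.
\end{corollary}

\begin{proof}
The left side equals $\ord_\ell\det(f\mid\Q_\ell[G^{(n)}])$. For each $n$, this determinant is a nonzero polynomial in the coefficients of the image of $f$, so it is nonzero on an open set of measure one. Near a regular element, only the finitely many levels $n<2J$ impose a condition, by Proposition \ref{propagate}. The formula follows from part (2) of that proposition.
\end{proof}

\subsection{Main results}
Let $U_r$ be the set of $\alpha\in G^r$ which generate $G$ topologically and for which $\Delta_\alpha$ is regular.

\begin{theorem}\label{main}
The set $U_r$ is open, and its measure tends to $1$ as $r\to\infty$. For $\alpha\in U_r$, formula \eqref{formula} holds for $n$ large, with $a=a(\Delta_\alpha)>0$.
\end{theorem}

\begin{proof}
The formula follows by summing \eqref{ratio} and using Proposition \ref{propagate}. The element $\Delta_\alpha$ has augmentation zero, so it is nilpotent on $V_j(\xi)$. Hence $\lambda(\Delta_\alpha,\xi)>0$ for all $\xi$, and $a>0$.

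The group $G$ has fewer than $\ell^d$ maximal open subgroups, each of index $\ell$. So the generating tuples form an open set of measure at least $1-\ell^{d-r}$. As $\alpha\mapsto\Delta_\alpha$ is continuous, $U_r$ is open.

If $f\in\Lambda^+$ has image $\sum_gf_gg$ in $\Z_\ell[G^{(n)}]$, then this image equals $-\frac12\sum_gf_g\delta(g)$. Thus the elements $\delta(g)$ generate a dense subgroup of $\Lambda^+$. For Haar random $\alpha$, the image of $\Delta_\alpha$ in a finite continuous quotient of $\Lambda^+$ is a sum of $r$ independent identically distributed terms. Their common support generates the quotient and contains $\delta(1)=0$. This random walk is irreducible and aperiodic, so it converges to the uniform distribution. Consequently, for every compact open $\mathcal K\subseteq\Lambda^+$, the probability that $\Delta_\alpha\in\mathcal K$ tends to $\operatorname{meas}(\mathcal K)$. By Theorem \ref{fullmeasure}, we can choose $\mathcal K$ consisting of regular elements and of measure as close to $1$ as we please.
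\end{proof}

\begin{remark}\label{nolevel}
By the same equidistribution, for each fixed $j$ the probability that $\Delta_\alpha$ vanishes in $\F_\ell[G^{(2j)}]$ tends to a positive limit. For such $\alpha$, the element $\Delta_\alpha$ is not $j'$-regular anywhere for any $j'\le j$. So certificates of unbounded level are needed to reach density one.
\end{remark}

The proof of the next result adapts the congruence argument of \cite[\S4]{RV}, which goes back to Sinnott's proof \cite{Si} of Kida's formula \cite{Ki}.

\begin{theorem}\label{kida}
Let $(X_n)$ be the tower attached to $\alpha\in U_r$. Let $Y\to X$ be a Galois cover whose group $Q$ is a finite $\ell$-group, and assume that all the graphs $Y_n=Y\times_XX_n$ are connected. Then there is $\nu_Y\in\Q$ such that the number $\kappa(Y_n)$ of spanning trees of $Y_n$ satisfies
\[
\ord_\ell\kappa(Y_n)=|Q|\,a(\Delta_\alpha)\,\ell^{(d-1)n}-dn+\nu_Y
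\]
for $n$ large.
\end{theorem}

\begin{proof}
Write $\alpha=(g_1,\ldots,g_r)$. Since $X$ is a bouquet, $Y$ is the Cayley graph of $Q$ for some generators $q_1,\ldots,q_r$, and $Y_n$ is the Cayley graph of $G^{(n)}\times Q$ for the generators $(g_i,q_i)$. Put $\Delta'=\sum_i\delta((g_i,q_i))$. By \eqref{tree},
\[
\ord_\ell\kappa(Y_n)-\ord_\ell\kappa(Y_{n-1})=\ord_\ell\det(\Delta'\mid N_n\otimes\Q_\ell[Q])-d.
\]
Choose a basis of $\Z_\ell[Q]$ in which $Q$ acts by upper unitriangular matrices modulo $\ell$. Let $J$ and $M_n$ be given by Proposition \ref{propagate} for $\Delta_\alpha$. On $M_n\otimes\Z_\ell[Q]$, we can write $\Delta'=\Delta_0+\ell\Delta_1$. Here both matrices are integral, and $\Delta_0$ is block upper triangular with $|Q|$ diagonal blocks equal to $\Delta_\alpha$. By part (1) of that proposition, $\pi^{\ell^J|Q|}\Delta_0^{-1}$ is integral. For $n$ large we have $v(\ell)>\ell^J|Q|$, and then $\Delta_0^{-1}\Delta'\equiv1\pmod\pi$. Hence
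\[
\ord_\ell\det(\Delta'\mid N_n\otimes\Q_\ell[Q])=|Q|\ord_\ell\det(\Delta_\alpha\mid N_n),
\]
and we conclude by summing over $n$.
\end{proof}

\subsection{Examples}\label{examples}
We use that if $u$ is an $\ell$-adic unit, then $\delta((1+T)^{u\ell^k})\in\F_\ell\llbracket T\rrbracket$ has lowest term $-u^2T^{2\ell^k}$.

\begin{example}
Let $\ell=3$, let $G=\Z_3^2$, and let $\alpha$ be a basis, so that $X_n$ is the $3^n\times3^n$ discrete torus. The form $\xi_1^2+\xi_2^2$ is anisotropic modulo $3$. Hence $\Delta_\alpha$ is regular, by the case $w=\infty$ argument above (which uses only that $\bar\chi_\xi$ is a character of $G$), and $\lambda(\Delta_\alpha,\xi)=2$ for all $\xi$. Formula \eqref{adef} gives $a=4$. This agrees with a direct computation with characters, which yields $\ord_3(\kappa_n)=4\cdot3^n-2n-4$.
\end{example}

\begin{example}\label{heis}
Let $\ell=3$, and let $G$ be the Heisenberg group over $\Z_3$, with $x_1=x$, $x_2=y$ and $x_3=z=[x,y]$. Take
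\[
\alpha=(x,x,x,\;y,y,y,\;x^9,\;y^9,\;z,\;z^2,\;z^2).
\]
Since $\delta(z)^2=4\delta(z)-\delta(z^2)$, we have $\Delta_\alpha\equiv\delta(z)^2+\delta(x^9)+\delta(y^9)\pmod3$. This element is supported on $H_2$, so it acts diagonally on $V_2(\xi)$. The diagonal entries have $T$-adic order $4$ if $\xi_3$ is a unit, $12$ if $\ord_3(\xi_3)=1$, and $18$ otherwise. These orders are less than $c_2=27$, so $\Delta_\alpha$ is regular. The corresponding subsets of $\Xi$ have measures $2/3$, $16/81$ and $8/81$. The integral in \eqref{adef} is thus $184/27$, and for $n$ large
\[
\ord_3(\kappa_n)=\tfrac{23}{2}\cdot9^n-3n+\nu.
\]
\end{example}

\section{Growth in exceptional towers}\label{exceptional}

\subsection{Failure of the main term}
In this section, $G$ is either uniform or as in \S\ref{classtwo}. In both cases $G_1$ is uniform. So $G_1=\exp(\mathcal L)$ for a Lie lattice $\mathcal L$ in the Lie algebra $\mathfrak g$ of $G$, and $G_n=\exp(\ell^{n-1}\mathcal L)$; see \cite[Chapters 4 and 9]{DDMS}. The ring $\F_\ell\llbracket G\rrbracket$ is noetherian, and it is a domain because $G$ is torsion-free \cite[Theorem C]{AB}.

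The Laplacians of the layers of a $G$-tower come from a single square matrix over $\Lambda$, whose cokernel is the Iwasawa module $\mathcal P=\varprojlim\operatorname{Pic}(X_n)\otimes\Z_\ell$ studied in \cite{KM2}. The condition $\mu=0$ means that $\mathcal P/\ell\mathcal P$ is a torsion $\F_\ell\llbracket G\rrbracket$-module.

\begin{proposition}\label{divisible}
Suppose that $\mathfrak g$ has a nonabelian solvable subalgebra. There are $x,y\in G$ with $x\ne1$, and a constant $\varepsilon>0$, such that for all large $n$ and all positive integers $m$,
\[
\ord_\ell\det\bigl(x-1+my\mid\Q[G^{(n)}]\bigr)\ge\varepsilon\ord_\ell(m)\,\ell^{dn}.
\]
\end{proposition}

\begin{proof}
A nonabelian solvable subalgebra of least dimension has an ideal of codimension one, and this ideal is abelian. Choose a lattice $\mathfrak a\subseteq\mathcal L$ in the ideal. Choose also an element $\mathfrak x\in\mathcal L$ of the subalgebra, outside the ideal, with $[\mathfrak x,\mathfrak a]\subseteq\ell\mathfrak a$. Exponentiating $\mathfrak h=\mathfrak a\oplus\Z_\ell\mathfrak x$ gives a closed subgroup
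\[
\cH=A\rtimes x^{\Z_\ell}\subseteq G,\qquad A\simeq\Z_\ell^h.
\]
If $A$ is written additively, then $x$ acts on it by $1+D$, with $D\ne0$ and $D\equiv0\pmod\ell$. Choose $y\in A$ with $Dy\ne0$, and write $Dy=\ell^ey'$ with $y'\in A\smallsetminus\ell A$. Let $f=x-1+my\in\Z[\cH]$.

For $n>e$, consider the quotient $P_n=(A/\ell^nA)\rtimes\Z/\ell^n\Z$ of $\cH$. Its regular representation is the sum of the representations induced from the characters $\zeta^\psi$ of $A/\ell^nA$. Here $\zeta$ has order $\ell^n$, and $\psi$ runs over $\operatorname{Hom}(A,\Z_\ell)$ modulo $\ell^n$. In each of these representations, $x$ is a cyclic permutation matrix of odd size $\ell^n$ and $y$ is diagonal. So the determinant of $f=x-(1-my)$ there is
\begin{equation}\label{cyclic}
1-\prod_{k=0}^{\ell^n-1}\bigl(1-m\zeta^{\psi((1+D)^ky)}\bigr).
\end{equation}

Since $\ell$ is odd, $D^{i-1}/i\equiv0\pmod\ell$ for $i\ge2$. The binomial theorem therefore gives
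\[
(1+D)^ky-(1+D)^{k'}y\in(k-k')\,\ell^e(y'+\ell A).
\]
Suppose that $\psi(y')$ is a unit, as it is for $(1-\ell^{-1})\ell^{hn}$ of the classes $\psi$. Then the exponents in \eqref{cyclic} run through the coset $\psi(y)+\ell^e\Z/\ell^n\Z$, and each value occurs $\ell^e$ times. With $M=\ell^{n-e}$, the determinant \eqref{cyclic} equals
\[
1-\bigl(1-m^M\zeta^{M\psi(y)}\bigr)^{\ell^e},
\]
which is divisible by $m^M$. The determinants for the remaining $\psi$ are algebraic integers. Thus
\begin{equation}\label{subgroup}
\ord_\ell\det(f\mid\Q[P_n])\ge(1-\ell^{-1})\,\ell^{(h+1)n-e}\ord_\ell(m).
\end{equation}

The kernel of $\cH\to P_n$ is $\exp(\ell^n\mathfrak h)$, and $\mathfrak h$ has finite index in $\mathcal L\cap\Q_\ell\mathfrak h$. So there is $n_0$ such that for $n\ge n_0$, the image of $\cH$ in $G^{(n)}$ is a quotient of $P_n$ and surjects onto $P_{n-n_0}$. As a representation of $\cH$, the space $\Q[G^{(n)}]$ therefore contains at least $\ell^{(d-h-1)n}$ copies of $\Q[P_{n-n_0}]$. The determinant of $f$ on a complementary subrepresentation is an integer, and the result follows from \eqref{subgroup}.
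\end{proof}

It remains to make $f$ appear in a Laplacian. We realize $f^*f$ as the odd part of the Laplacian of a double cover, a device known in numerical linear algebra as Gremban's reduction \cite{Gr}.

\begin{theorem}\label{wild}
Suppose that $\mathfrak g$ has a nonabelian solvable subalgebra, and let $C>0$. There is a $G$-tower of connected graphs over a graph with two vertices such that $\mu=0$ and $\ord_\ell(\kappa_n)\ge C\ell^{dn}$ for $n$ large.
\end{theorem}

\begin{proof}
Take $x,y,\varepsilon$ from Proposition \ref{divisible}. Let $m$ be twice a positive power of $\ell$, so large that $\varepsilon\ord_\ell(m)\ge C$ and that the integer $k=(m^2-4m)/4$ exceeds $d$. Choose $g_1,\ldots,g_k\in G$ such that $g_1,\ldots,g_{k-1}$ generate $G$. Consider the following list of elements of $G\times\{\pm1\}$:
\[
(x,1)\ \text{once},\qquad(y,1)\text{ and }(x^{-1}y,-1)\ \text{each $m$ times},\qquad(g_i,1)\text{ and }(g_i,-1)\ \text{for }i\le k.
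\]
It generates $G\times\{\pm1\}$. Let $X_n$ be the corresponding Cayley graph of $G^{(n)}\times\{\pm1\}$. These graphs form a $G$-tower over $X_0$, which has two vertices.

Decomposing under $\{\pm1\}$ splits the Laplacian into two elements $\Delta_+,\Delta_-\in\Z[G]$. Since $\ell$ is odd, $\mathcal P\simeq\Lambda/\Lambda\Delta_+\oplus\Lambda/\Lambda\Delta_-$. With $f=x-1+my$, we find
\begin{align*}
\Delta_+&=\delta(x)+m\delta(y)+m\delta(x^{-1}y)+2\textstyle\sum_i\delta(g_i),\\
\Delta_-&=\delta(x)+m\delta(y)+m(2+x^{-1}y+y^{-1}x)+4k=f^*f.
\end{align*}
Modulo $\ell$, we have $\Delta_-\equiv\delta(x)\ne0$. At least one of the choices $g_k=1$ and $g_k=x$ makes $\Delta_+$ nonzero modulo $\ell$, and we make such a choice. As $\F_\ell\llbracket G\rrbracket$ is a noetherian domain, $\mu=0$.

Finally, $\Delta_+$ is the Laplacian of a connected Cayley graph of $G^{(n)}$. If $\kappa_n^+$ is its number of spanning trees, then \eqref{tree} gives
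\begin{equation}\label{double}
2\kappa_n=\kappa_n^+\,\det(f\mid\Q[G^{(n)}])^2.
\end{equation}
The theorem now follows from Proposition \ref{divisible}.
\end{proof}

\subsection{An example}
Let $G$ be the Heisenberg group of Example \ref{heis}. In the construction above, take its generators $x,y$, together with $m=6$ and $(g_1,g_2,g_3)=(x,y,1)$. Then $X_n$ is a $38$-regular graph with $2\cdot27^n$ vertices. Modulo $3$, we have $\Delta_+\equiv2\delta(y)$ and $\Delta_-\equiv\delta(x)$, so $\mu=0$.

Formula \eqref{cyclic} applies to $G^{(n)}$ itself, with $A$ generated by $y$ and $z$. The conjugates of $y$ are the elements $yz^k$. So the determinant \eqref{cyclic} equals $6^{3^n}$ for each of the $\frac23\cdot9^n$ characters $\psi$ for which $\psi(z)$ is a unit. By \eqref{double},
\[
\ord_3(\kappa_n)\ge\tfrac43\cdot27^n\qquad(n\ge1).
\]
For the same group, Theorem \ref{main} shows that $\ord_3(\kappa_n)$ grows like $9^n$ in almost all towers of Cayley graphs.

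\begin{thebibliography}{DDMS}

\bibitem[AB]{AB} K. Ardakov and K. A. Brown, \emph{Primeness, semiprimeness and localisation in Iwasawa algebras}, Trans. Amer. Math. Soc. 359 (2007), 1499--1515.

\bibitem[CM]{CM} A. Cuoco and P. Monsky, \emph{Class numbers in $\Z_p^d$-extensions}, Math. Ann. 255 (1981), 235--258.

\bibitem[DLRV]{DLRV} C. Dion, A. Lei, A. Ray and D. Valli\`eres, \emph{On the distribution of Iwasawa invariants associated to multigraphs}, Nagoya Math. J. 253 (2024), 48--90.

\bibitem[DDMS]{DDMS} J. Dixon, M. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, second edition, Cambridge University Press, 1999.

\bibitem[DV]{DV} S. DuBose and D. Valli\`eres, \emph{On $\Z_\ell^d$-towers of graphs}, Algebr. Comb. 6 (2023), 1331--1346.

\bibitem[Go]{Go} S. Gonet, \emph{Iwasawa theory of Jacobians of graphs}, Algebr. Comb. 5 (2022); arXiv:2106.11221.

\bibitem[Gr]{Gr} K. Gremban, \emph{Combinatorial preconditioners for sparse, symmetric, diagonally dominant linear systems}, Ph.D. thesis, Carnegie Mellon University, 1996.

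\bibitem[Iw]{Iw} K. Iwasawa, \emph{On $\Gamma$-extensions of algebraic number fields}, Bull. Amer. Math. Soc. 65 (1959), 183--226.

\bibitem[JOZ]{JOZ} S. Jha, T. Ochiai and G. Z\'abr\'adi, \emph{On twists of modules over non-commutative Iwasawa algebras}, arXiv:1512.07814.

\bibitem[Kam]{Kam} H. Kammeyer, \emph{A counterexample to the determinant approximation conjecture}, arXiv:2609.15567. Boschheidgen's theorem is stated in \S1.3.

\bibitem[Kat]{Kat} T. Kataoka, \emph{An Iwasawa-type asymptotic formula for multiple $\Z_p$-coverings of graphs}, arXiv:2606.03579.

\bibitem[Ki]{Ki} Y. Kida, \emph{$l$-extensions of CM-fields and cyclotomic invariants}, J. Number Theory 12 (1980), 519--528.

\bibitem[KM1]{KM1} S. Kleine and K. M\"uller, \emph{On the growth of the Jacobians in $\Z_p^l$-voltage covers of graphs}, Algebr. Comb. 7 (2024); arXiv:2211.09763.

\bibitem[KM2]{KM2} S. Kleine and K. M\"uller, \emph{On the non-commutative Iwasawa main conjecture for voltage covers of graphs}, arXiv:2307.15395.

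\bibitem[Lei]{Lei} A. Lei, \emph{Estimating class numbers over metabelian extensions}, arXiv:1703.10477.

\bibitem[LL]{LL} D. Liang and M. F. Lim, \emph{On the Iwasawa asymptotic class number formula for $\Z_p^r\rtimes\Z_p$-extensions}, arXiv:1803.06095.

\bibitem[MV]{MV} K. McGown and D. Valli\`eres, \emph{On abelian $\ell$-towers of multigraphs III}, Ann. Math. Qu\'ebec 48 (2024).

\bibitem[Pe]{Pe} G. Perbet, \emph{Sur les invariants d'Iwasawa dans les extensions de Lie $p$-adiques}, Algebra Number Theory 5 (2011), 819--848.

\bibitem[RV]{RV} A. Ray and D. Valli\`eres, \emph{An analogue of Kida's formula in graph theory}, arXiv:2209.04890.

\bibitem[Si]{Si} W. Sinnott, \emph{On $p$-adic $L$-functions and the Riemann--Hurwitz genus formula}, Compositio Math. 53 (1984), 3--17.

\end{thebibliography}
\end{document}
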